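# Defect state sums without semisimplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meusburger proved that her Turaev–Viro state sum with surface, line and point defects is independent of the triangulation. Her labels are semisimple and defined over $\mathbb C$. We remove both restrictions. Regions may carry arbitrary spherical finite tensor categories in any characteristic. Surfaces may carry finite bimodule categories with a modified trace, which need not be semisimple or even exact. We prove triangulation independence and a gluing formula, and we construct a non-compact defect TQFT. For semisimple labels we recover Meusburger's state sum and show that it is a full defect TQFT. A family of non-semisimple defects computes the Alexander polynomial of fibred knots.

## 1. Introduction

Meusburger [Me] defined a state sum for 3-manifolds containing embedded surfaces with graphs on them. The labels are spherical fusion categories over $\mathbb C$, semisimple bimodule categories with traces, bimodule functors and natural transformations. Her main theorem says that two generic transversal triangulations which agree on the boundary give the same number. She asks whether her model defines a defect TQFT.

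The best related results known to me are the following.

* **Semisimple, with defects.** Carqueville and Müller [CM] construct a defect TQFT on general stratifications, in characteristic zero. They expect, but do not prove, that it generalises [Me]. Farnsteiner and Schweigert [FS] evaluate the vertices of general stratifications.
* **Non-semisimple, without surface defects.** Costantino, Geer, Patureau-Mirand and Virelizier [CGPV] construct a non-compact TQFT from every spherical finite tensor category. Runkel and Wang [RW] construct an open-closed version, whose state spaces are quotients of skein modules.
* **Non-semisimple, with defects.** Fuchs, Schaumann and Schweigert [FSS] construct a modular functor, which gives no invariants of 3-manifolds. Hofer and Runkel [HR] take a non-semisimple defect TQFT as input and work out the transparent defect. López Neumann [LN] twists Kuperberg invariants by Hopf algebra automorphisms.

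This paper constructs the three-dimensional theory with non-semisimple bulk labels and non-semisimple defects of all codimensions. To my knowledge this has not been done before. The results are stated precisely in §3.

* Theorem A extends Meusburger's theorem to these labels.
* Theorem B gives the TQFT.
* Theorem C recovers her state sum and answers her question.
* Theorem D gives invariants that no semisimple labels produce.

For non-semisimple labels a closed defect surface needs a base point (§8), just as a closed manifold needs a puncture in [CGPV]. In general the TQFT cannot extend to all bordisms (Remark 8).

We take the defect-free theory of [CGPV] as given. The key step is Proposition 5, which shows that skein modules of surfaces with boundary carry a perfect pairing. Its inverse replaces the sum over simple objects.

Several ideas come from elsewhere. Gluing through pairings of skein modules is due to Walker [Wa]. Mixed diagrams are from [Me], and pivotal structures from traces are from [Sch]. Section 4 adapts open two-dimensional TQFT [Co] and arc surgery [Ha]. Proposition 5 uses Higman's trace map [Hi]. In the semisimple case, state sums are derived from cutting rules in [StS].

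## 2. Definitions

The field $k$ is algebraically closed, of any characteristic. Categorical terms follow [EGNO]. Manifolds are compact and oriented, and corners are rounded tacitly. We write $\bar S$ for $S$ with reversed orientation, $M|S$ for $M$ cut along $S$, and $M\setminus a$ for $M$ with a neighbourhood of $a$ removed.

### 2.1 Labels

A *trace* on a finite abelian category is a family of linear forms $\theta_m:\operatorname{End}(m)\to k$, for projective $m$. We require that $\theta(fg)=\theta(gf)$ and that this pairing of $\operatorname{Hom}(m,n)$ with $\operatorname{Hom}(n,m)$ is perfect. The endomorphism algebra of a projective generator is then symmetric, so projectives and injectives coincide.

*Dual bases* $x_i,x^i$ refer to this pairing. The tensor $\sum x_i\otimes x^i$ is natural: a morphism can be slid from one factor to the other.

We use the following labels.

* **Regions:** spherical finite tensor categories $(\mathcal C,t)$. These are unimodular pivotal finite tensor categories with a non-zero two-sided modified trace $t$ [CGPV, SS].
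* **Areas:** finite $(\mathcal C,\mathcal D)$-bimodule categories with a trace satisfying $\theta_{c\triangleright m\triangleleft d}(f)=\theta_m(\operatorname{ptr}f)$, where $\operatorname{ptr}$ is the partial trace over $c$ and $d$.
* **Lines:** exact bimodule functors that preserve projectives.
* **Points:** bimodule natural transformations.

The right adjoint $F^*$ of a line label is again a line label. Indeed, it is exact because $F$ preserves projectives, and it preserves injectives because $F$ is exact. It labels the reversed line.

Between exact bimodule categories every bimodule functor is allowed, by [EGNO, Prop. 7.6.9]. In particular all labels of [Me] are allowed. Another area label is $\operatorname{Rep}(L)$, for any homomorphism of finite groups $L\to G\times G'$ and in any characteristic.

### 2.2 Mixed diagrams

Let $\mathcal K$ be the 2-category of finite categories with trace, exact functors preserving projectives, and natural transformations. Such functors and transformations are determined on projectives. The letters $m,n$ always denote projective objects.

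**Lemma 1.** *The 2-category $\mathcal K$ is pivotal, and $c\mapsto c\triangleright-$ and $d\mapsto-\triangleleft d$ preserve the pivotal structures.*

*Proof.* For $f:Hm\to n$ let $f^\sharp:m\to H^*n$ be its adjunct. For $g:n\to Hm$ define $g^\flat:H^*n\to m$ by
$$\theta_n(fg)=\theta_m(g^\flat f^\sharp)\quad\text{for all }f.\tag{1}$$
This natural bijection makes $H^*$ a left adjoint of $H$ as well, compatibly with composition of functors.

Let $\nu',\nu''$ be the mates of a transformation $\nu$ for the two adjunctions. Both $\theta(g^\flat\nu' f^\sharp)$ and $\theta(g^\flat\nu''f^\sharp)$ equal $\theta(f\nu g)$, so $\nu'=\nu''$.

For $H=c\triangleright-$, the two adjunctions coming from $\mathcal C$ give $g^\flat f^\sharp=\operatorname{ptr}(gf)$. Hence they satisfy (1). The same holds for $\mathcal D$. ∎

A *mixed diagram* [Me, §2.2] is a generic superposition of three layers: a $\mathcal C$-diagram, a diagram of line and point labels, and a mirrored $\mathcal D$-diagram. Crossings are labelled by the structure isomorphisms of the bimodule categories and functors, or by their inverses. A planar mixed diagram thus has a value in $\mathcal K$.

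**Lemma 2.** *This value is invariant under isotopies of a single layer and under the local relations of $\mathcal C$ and $\mathcal D$.*

*Proof.* A crossing $s_c:H(c\triangleright-)\to c\triangleright H(-)$ is natural and monoidal in $c$. So coupons of $\mathcal C$, including cups and caps, slide across the other layers. In particular, reversing a $\mathcal C$-strand and dualising its label changes nothing. The same holds for $\mathcal D$.

In a second or third Reidemeister move we may therefore assume that all strands point the same way. The move is then the invertibility of a crossing or the hexagon axiom for bimodule functors. Point labels slide because they are bimodule transformations. These moves generate the isotopies of one layer.

For a local relation, shrink its disc until it misses the other layers, and apply Lemma 1. ∎

A mixed diagram in a surface may end at *vertices* on the boundary. The boundary *edges* between them carry projective objects. A vertex between $m$ and $n$ carries an element of $\operatorname{Hom}(m,Hn)$, where $H$ is the composite of the functors ending there. Using crossings we can reorder $H$ as $c\triangleright F(-\triangleleft d)$. A half-disc along the boundary evaluates to an element of such a morphism space.

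To evaluate a diagram in a whole disc, open the boundary at an edge $m$ and apply $\theta_m$ to the resulting endomorphism. By (1), the opening can be moved past a vertex, so the value does not depend on the edge.

### 2.3 Nets and skein modules

A *defect manifold* is a 3-manifold $M$ with a properly embedded cooriented surface $D$ and a directed graph on $D$. The components of $D$ are the *walls*. The components of $M\setminus D$ are the regions, and the components of $D$ minus the graph are the areas. Everything is labelled as in §2.1.

A *defect surface* is a surface $S$ with a properly embedded cooriented 1-manifold $\gamma$ and marked points on $\gamma$, labelled so that $S\times I$ is a defect manifold.

A *net* on $S$ consists of the following.

* A string diagram in each component of $S\setminus\gamma$. Its edges are called *strands*.
* A division of $\gamma$ into edges and short arcs called vertices, which contain all marked points. Strands may end at these vertices, and are then called *legs*.
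* A projective object on each edge of $\gamma$, and an element of $\operatorname{Hom}(m,c\triangleright F(n\triangleleft d))$ on each vertex. Here $c$ and $d$ are the products of the legs on the two sides, and $F$ is the composite of the labels of the marked points.

The labels on $\partial S$ form a *boundary condition* $\beta$. **We always require that each circle of $\partial S$, and each closed component of $S$, meets $\gamma$ or a projective strand.**

Let $U$ be a disc in the interior of $S$ which meets $\gamma$ in at most one arc. A net in $U$ evaluates to a morphism; if $U$ meets $\gamma$, we fold $U$ along $\gamma$ to get a mixed diagram. A *local relation* is a linear combination of nets that agree outside $U$ and whose evaluations in $U$ sum to zero. The requirement above must hold for their common part outside $U$.

The *skein module* $\operatorname{Sk}(S;\beta)$ is the span of nets modulo local relations. For closed $S$ with $\gamma=\emptyset$ it is the admissible skein module of [CGPV].

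Two operations preserve the class of a net.

* *Dragging.* Push a projective strand along a path in $S\setminus\gamma$, carrying other strands ahead of it, and fuse the bundle into one strand. This brings a projective strand to the end of the path.
* *Enriching.* Let $\varepsilon:G\to\mathbf 1$ be an epimorphism from a projective generator. For an edge $m$ of $\gamma$, the epimorphism $\varepsilon\triangleright m$ has a section. Insert this section as a vertex, with a short leg $G$ ending in $\varepsilon$. The same works on the other side of $\gamma$.

A net is *rich* if every component of $\gamma$ has a projective leg on each side.

**Lemma 3.** *Suppose a function on rich nets respects every local relation whose part outside $U$ is rich. Then it extends uniquely to a linear map on $\operatorname{Sk}(S;\beta)$.*

*Proof.* Evaluate a net by enriching it on both sides of every component of $\gamma$. Two such enrichments at disjoint places have the same value as the net containing both. Any two can be compared with a third that is disjoint from them. Given a local relation, enrich outside $U$. ∎

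A *standard ball* is a 3-ball with no wall or with a single disc wall. The *ball value* of a net on its boundary is defined as follows. With no wall, open a projective strand and apply $t$. With a wall, project the net to the disc and evaluate as in §2.2. For the dual net of a labelled tetrahedron this is the generalised 6j symbol of [Me].

### 2.4 The theory without walls

We use the following part of the main theorem of [CGPV, §3]. Let $M$ have no walls and no closed components. Viewed as a bordism $\partial M\to\emptyset$, it gives a linear form $Z_0(M)$ on $\operatorname{Sk}(\partial M)$. The maps assigned there to 3-, 2- and 1-handles give three rules.

**(B1)** $Z_0$ is invariant under diffeomorphisms and multiplicative under disjoint union. On a ball it is the ball value.

**(B2)** Let $\Delta\subset M$ be a proper disc, and suppose the strands crossing $\partial\Delta$ have projective product $X$. Then
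$$Z_0(M)(\Gamma)=\sum_iZ_0(M|\Delta)(\Gamma\cup x_i\cup x^i),$$
with $t$-dual bases of $\operatorname{Hom}(\mathbf 1,X)$ and $\operatorname{Hom}(X,\mathbf 1)$ on the two copies of $\Delta$.

**(B3)** Let $a\subset M$ be a proper arc, with a projective strand $P$ next to one end. Then $Z_0(M)(\Gamma)=Z_0(M\setminus a)(\Gamma_a)$. The net $\Gamma_a$ has an extra meridian of $a$ labelled $G$, joined to $P$ by a fixed *chromatic map* in $\operatorname{End}(G\otimes P)$. For a fusion category with its spherical trace, this is a meridian labelled $\sum_{i\text{ simple}}\dim(i)\,i$.

## 3. Results

A defect manifold is *admissible* if every component and every wall has non-empty boundary. A defect surface is *open* if every component of $S$ and of $\gamma$ has non-empty boundary.

As in [Me], a triangulation is *generic transversal* if it is in general position with respect to the defects and each tetrahedron meets $D$ in at most one normal triangle or quadrilateral.

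**Theorem A.** *There is a unique family of linear forms $Z(M):\operatorname{Sk}(\partial M)\to k$, for admissible $M$, with the following properties.*

1. *$Z$ is invariant under label-preserving diffeomorphisms and multiplicative under disjoint union. On standard balls it is the ball value.*
2. *For open $S$, the formula $\langle x,y\rangle=Z(S\times I)(x\cup y)$ is a perfect pairing of the finite-dimensional spaces $\operatorname{Sk}(S;\beta)$ and $\operatorname{Sk}(\bar S;\beta)$.*
3. *Let $S\subset M$ be a proper open surface transverse to the defects, on which $\Gamma$ induces a boundary condition $\beta$. If $b_i,b^i$ are dual bases for this pairing, then*
$$Z(M)(\Gamma)=\sum_iZ(M|S)(\Gamma\cup b_i\cup b^i).\tag{2}$$

*Every generic transversal triangulation gives a finite state sum with one ball value per tetrahedron (§6.4). All these sums equal $Z(M)(\Gamma)$. Without walls $Z=Z_0$, and a wall labelled $(\mathcal C,t)$ with empty graph can be erased.*

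Call $M$, with a decomposition $\partial M=S_0\cup\bar S_1$, *directed* if every region and every wall meets $S_0$. The surfaces $S_0$ and $S_1$ may be closed or may share a boundary.

**Theorem B.** *All skein modules are finite-dimensional. Each directed $M$ gives a linear map $M_*:\operatorname{Sk}(S_0;\beta)\to\operatorname{Sk}(S_1;\beta)$, compatible with diffeomorphisms and disjoint unions. We have $M_*=Z(M)$ if $S_1=\emptyset$, and $(S\times I)_*=\mathrm{id}$. If $N$ is directed with $\partial N=(S_1\cup X)\cup\bar S_2$, then for every net $\Gamma'$ on $X$*
$$(M\cup_{S_1}N)_*(\Gamma\cup\Gamma')=N_*(M_*\Gamma\cup\Gamma').\tag{3}$$
*In particular, $\operatorname{Sk}$ is a symmetric monoidal functor on closed defect surfaces and directed bordisms.*

**Theorem C.** *For the labels of [Me], with $t$ the spherical trace, $Z$ extends to all defect manifolds and Theorem B holds for all bordisms. For every generic transversal triangulation with boundary labels $(l,b)$, Meusburger's rescaled state sum is*
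$$\mathcal Z'(M,l,b)=Z(M)(\Gamma_{l,b}),$$
*where $\Gamma_{l,b}$ is the net dual to the boundary triangulation.*

This contains her main theorem. It also shows that the boundary triangulation and its labels matter only through the skein class of $\Gamma_{l,b}$.

For the last result let $k=\mathbb C$ and let $V$ be a purely odd two-dimensional space. Let $\mathcal C$ be the symmetric tensor category of finite-dimensional supermodules over $\Lambda=\Lambda V$. It is unimodular because $\Lambda^2V$ is even, so it is spherical [SS].

For $x\in GL(V)$ let $x_*$ be the autoequivalence that lets $v\in V$ act as $x(v)$. Let $\mathcal M_x$ be $\mathcal C$ with trace $t$ and actions $c\triangleright m\triangleleft d=x_*(c)\otimes m\otimes d$.

Let $S$ be a connected surface with one boundary circle, and let $f$ be a diffeomorphism fixing the boundary pointwise. Put $\Delta_f(s)=\det(1-sf_*\mid H_1(S))$. Let $M_f$ be the mapping torus, with one fibre as a wall labelled $\mathcal M_x$.

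**Theorem D.** *There is a net $\Gamma_x$ on the boundary torus, independent of $S$ and $f$, such that whenever $\Delta_f(1)$ is odd,*
$$Z(M_f)(\Gamma_x)=\Delta_f(s_1)\,\Delta_f(s_2),$$
*where $s_1,s_2$ are the eigenvalues of $x$. For the exterior of a fibred knot in $S^3$ and $x=\operatorname{diag}(s,1)$, this is the Alexander polynomial.*

## 4. The functional of a wall

Let $W$ be a union of walls, each with non-empty boundary. A net $\Gamma$ on $\partial(W\times I)$ projects to a mixed diagram in $W$.

Let $\alpha\subset W$ be a generic proper arc with ends on edges $m$ and $n$. Let $H$ be the composite of the functors crossing it. To *cut along* $\alpha$, insert dual bases of $\operatorname{Hom}(m,Hn)$ and $\operatorname{Hom}(Hn,m)$ on its two copies and sum. By (1), this does not depend on the direction of $\alpha$.

A *cut system* is a finite family of disjoint such arcs which cuts $W$ into discs. Define $\varphi_W(\Gamma)$ by cutting along a cut system and multiplying the values of the discs.

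**Proposition 4.** *The number $\varphi_W(\Gamma)$ is independent of the cut system and defines a linear form on $\operatorname{Sk}(\partial(W\times I))$.*

*Proof.* Cutting a disc does not change its value, because
$$\theta(gf)=\sum_i\theta(x^if)\,\theta(gx_i).$$
So adding an arc to a cut system does not change the sum. In particular, disjoint cut systems give the same sum.

Let $\mathcal A,\mathcal B$ be any two cut systems. After replacing one by a parallel copy, we may assume they are transverse. We use induction on the number of intersection points.

Follow an arc of $\mathcal B$ from an endpoint to its first intersection $p$ with $\mathcal A$, say with the arc $a$. Join this initial segment to each half of $a$ and push off. We get two arcs $a',a''$, disjoint from each other and from $\mathcal A$. The arcs $a,a',a''$ cut off a disc in whose boundary $a$ occurs once. So after adding $a',a''$ we can delete $a$ and still have a cut system. It has one intersection fewer with $\mathcal B$. This proves independence.

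For an isotopy supported in a small disc, choose a cut system avoiding the projection of that disc and apply Lemma 2. This gives isotopy invariance. The disc of a local relation can then be shrunk until it projects to a small disc, or to a thin half-disc along $\partial W$. Again choose a cut system avoiding it. ∎

## 5. A perfect pairing

Let $S$ be open. Choose disjoint proper arcs $a_1,\dots,a_r$ in $S\setminus\gamma$ as follows. They cut each component missing $\gamma$ into a single disc. They cut each other component into discs containing exactly one arc of $\gamma$. This is possible because such a component is obtained from a neighbourhood of its arcs of $\gamma$ by attaching 1-handles.

**Proposition 5.** *Let $\zeta$ be a linear form on $\operatorname{Sk}(\partial(S\times I))$ which is computed by cutting along the discs $a_j\times I$ as in (B2) and multiplying ball values. Then $\operatorname{Sk}(S;\beta)$ and $\operatorname{Sk}(\bar S;\beta)$ are finite-dimensional, and $\zeta(x\cup y)$ is a perfect pairing between them.*

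*Proof.* **Step 1: generators.** Let $G_j$ be a projective generator of the category at $a_j$. The algebra $E=\bigotimes_j\operatorname{End}(G_j)$ is symmetric via $t$. Let $e_i,e^i$ be dual bases of it.

Let a single strand $G_j$ cross each $a_j$. Let $N$ be the tensor product, over the discs, of the resulting morphism spaces. The two copies of each arc make $N$ an $E$-bimodule. Placing one coupon in each disc gives a map
$$q:N\to\operatorname{Sk}(S;\beta).$$
It kills $[E,N]$, since an endomorphism of $G_j$ slides across $a_j$.

The map $q$ is onto. Given a net, enrich it and drag a projective strand across each $a_j$. The strands crossing $a_j$ now have projective product, whose identity is a finite sum of maps through $G_j$. Insert these sums and evaluate in the discs.

**Step 2: $N$ is a projective bimodule.** Replace the $2r$ labels $G_j,G_j^*$ by independent variables $X_1,\dots,X_{2r}$. We obtain a functor $\Phi$ whose value on these projective generators is $N$.

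Each tensor factor of $\Phi$ has the form $\operatorname{Hom}(m,c\triangleright F(n\triangleleft d))$ or $\operatorname{Hom}(P,c)$. Here $m$ and $P$ are projective objects coming from $\beta$, and the variables are tensor factors of $c$ and $d$. Hence $\Phi$ is exact in each variable, whatever the values of the others.

Put $A=E\otimes E^{\mathrm{op}}$. Identify each category with modules over the endomorphism algebra of its generator. Then
$$\Phi(X_1,\dots,X_{2r})=(X_1\otimes_k\dots\otimes_kX_{2r})\otimes_AN.$$
Since $k$ is algebraically closed, every simple $A$-module is a tensor product of simple modules. It is resolved by the tensor product of their projective resolutions. Exactness in each variable shows that its higher Tor groups with $N$ vanish. Thus $N$ is flat over the finite-dimensional algebra $A$, and so it is projective.

**Step 3: Higman's map.** We claim that
$$\operatorname{Tr}:N/[E,N]\to N,\qquad x\mapsto\sum_ie_i\,x\,e^i$$
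is injective. It is well defined by naturality of dual bases, and it is natural in the bimodule $N$. By Step 2 it suffices to treat $N=E\otimes E$. Every class is then represented by some $1\otimes b$. If $\sum_ie_i\otimes be^i=0$, then $be^i=0$ for all $i$, so $b=0$.

**Step 4: the pairing.** Let $N',q'$ be the corresponding data for $\bar S$. The ball values give a perfect pairing $(\,,)$ of $N$ with $N'$. Cutting along the discs $a_j\times I$ inserts $e_i$ and $e^i$, so
$$\zeta(qx\cup q'y)=(\operatorname{Tr}x,y).$$
If this vanishes for all $y$, then $x\in[E,N]$ and $qx=0$. Exchanging $S$ and $\bar S$ gives non-degeneracy on the other side. ∎

The proof also shows that
$$\operatorname{Sk}(S;\beta)\cong N/[E,N].\tag{4}$$
By (B1) and (B2), the proposition applies to $\zeta=Z_0(S\times I)$ when $\gamma=\emptyset$.

## 6. Proof of Theorem A

### 6.1 Definition of $Z$

Let $M$ be admissible and let $\Gamma$ be a rich net on $\partial M$. Let $Y$ be the union of the two faces of $D\times I$. The manifold $M'=M|D$ has no walls and no closed components, and $\partial M'=(\partial M|\gamma)\cup\bar Y$.

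Split $\Gamma$ into its part $\Gamma_\gamma$ on $\gamma$ and its part $\Gamma'$ on $\partial M|\gamma$. Since $\Gamma$ is rich, its legs give a boundary condition $\beta$ on the open surface $Y$. By Proposition 5 there is a unique $v\in\operatorname{Sk}(Y;\beta)$ with
$$\langle v,y\rangle=Z_0(M')(\Gamma'\cup y)\quad\text{for all }y\in\operatorname{Sk}(\bar Y;\beta).\tag{5}$$
We define
$$Z(M)(\Gamma)=\varphi_D(\Gamma_\gamma\cup v).\tag{6}$$

We check the hypothesis of Lemma 3. A relation away from $\gamma$ is respected by $Z_0(M')$, hence by $v$.

Suppose $U$ meets $\gamma$. Write $\Gamma'=u\cup\Gamma''$, where $u$ lies in the two halves of $U$. Let $v''$ be the vector defined by (5) for $\Gamma''$. Sliding $u$ from one face of $Y\times I$ to the other gives
$$\langle u\cup v'',y\rangle=\langle v'',u\cup y\rangle=Z_0(M')(\Gamma''\cup u\cup y).$$
So $v=u\cup v''$, and $v''$ depends only on the net outside $U$. Proposition 4 now shows that (6) respects the relation.

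Thus $Z(M)$ is a linear form on $\operatorname{Sk}(\partial M)$. The definition involves no choices and is multiplicative. It gives $Z_0$ if $D=\emptyset$. For $M=W\times I$ we have $v=\Gamma'$, so
$$Z(W\times I)=\varphi_W.\tag{7}$$
This proves property 1.

### 6.2 Local rules

Let $\tau$ be an arc from $\partial M$ into the interior of $M$. Suppose it lies in a region, or lies generically in a wall and starts on an edge $m$ of $\gamma$. To *push a finger* along $\tau$ means to remove a neighbourhood of $\tau$ and carry the net along.

In the wall case, $\gamma$ acquires two parallel arcs which meet the lines $F_1,\dots,F_p$ crossed by $\tau$. We label their edges $m,F_1m,\dots,F_p\cdots F_1m$, and we label the new vertices by identities.

**Lemma 6.**

(a) *$Z$ satisfies (B2) and (B3) for discs and arcs disjoint from $D$.*

(b) *$Z$ satisfies (B2), with $\theta$-dual bases, for a generic proper disc $\Delta$ meeting $D$ in a single arc $\alpha$.*

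(c) *Pushing a finger does not change $Z$.*

*Proof.* We may assume that $\Gamma$ is rich.

(a) Apply (B2) or (B3) to $M'$ in (5).

(b) By naturality of dual bases, dragging strands across $\partial\Delta$ changes neither side of the formula. So we may assume that projective strands cross $\partial\Delta$ on both sides of $D$. The two halves $\Delta_\pm$ of $\Delta$ are proper discs in $M'$. They meet $\bar Y$ in copies $\alpha_\pm$ of $\alpha$.

Let $v_1$ be the vector (5) for $M|\Delta$. It does not depend on the labels $x_i,x^i$ of the two new vertices. Regluing along $\alpha_\pm$ turns it into a vector $\hat v\in\operatorname{Sk}(Y;\beta)$.

Take a net $y$ on $\bar Y$. Apply (B2) to $\Delta_\pm\subset M'$ and to $\alpha_\pm\times I\subset Y\times I$. The same dual bases occur in both cases. Writing $y_j$ for the cut net with these bases inserted, we get
$$Z_0(M')(\Gamma'\cup y)=\sum_jZ_0(M'|\Delta_\pm)(\Gamma'\cup y_j)=\sum_j\langle v_1,y_j\rangle=\langle\hat v,y\rangle.$$
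Hence $v=\hat v$. Now compute (6) with a cut system containing $\alpha$.

(c) In a region this is diffeomorphism invariance. In a wall the finger creates no legs and does not change $M'$ up to diffeomorphism. So $v$ is unchanged, and we represent it by nets avoiding the finger. The two mixed diagrams then differ only in a half-disc, where both evaluate to the identity of $F_p\cdots F_1m$. Use a cut system avoiding this half-disc. ∎

### 6.3 Gluing and uniqueness

Property 2 follows from Lemma 6(a), property 1 and Proposition 5.

For property 3, work in a collar $S\times[-1,1]$ on which $\Gamma$ is a product. Enrich inside the collar, so that every component of $(\partial S\setminus\gamma)\times[-1,1]$ contains a projective strand. Drill out the arcs $a_j\subset S$ of §5 by (B3), dragging strands only within the collar. What remains of $S$ is a union of proper discs, each meeting $D$ in at most one arc. Cut along them by Lemma 6.

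The resulting manifold is $M|S$, and all changes took place in the collar. Therefore
$$Z(M)(\Gamma)=Z(M|S)(\Gamma\cup\omega)$$
for a tensor $\omega=\sum\omega'\otimes\omega''\in\operatorname{Sk}(S;\beta)\otimes\operatorname{Sk}(\bar S;\beta)$ that depends only on $(S,\beta)$ and the choices made in the collar.

Apply this formula to the middle surface of $S\times I$. It gives
$$\langle x,y\rangle=\sum\langle x,\omega''\rangle\langle\omega',y\rangle$$
for all $x,y$. Since the pairing is perfect, $\omega=\sum b_i\otimes b^i$. This proves (2).

For uniqueness, note first that the pairing of a disc is a ball value. This determines the pairing of every open $S$, since discs cut $S\times I$ into standard balls. Now cut $M$ along $Y$. Discs cut $D\times I$ into standard balls. Each other piece is a handlebody with 2-handles attached, so annuli and discs cut it into balls. Before each cut, enriching and dragging provide the required projective strands. Hence properties 1–3 determine $Z$.

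Finally, let $W$ be labelled $(\mathcal C,t)$, with empty graph. A net on $\partial(W\times I)$ is then an ordinary net, and $\varphi_W=Z_0(W\times I)$ by (B1) and (B2). Applying (2) to the two faces of $W\times I$ shows that $W$ can be erased.

### 6.4 The state sum of a triangulation

Fix a generic transversal triangulation, and truncate it slightly along its boundary vertices and edges. Each region meets $\partial M$ and deformation retracts onto the subcomplex spanned by its vertices. We can therefore proceed as follows.

1. Choose a forest of edges disjoint from $D$ which joins each interior vertex to exactly one boundary vertex. Push fingers along it.
2. The triangulation induces a cell decomposition of $D$. Choose a forest in it which joins each interior vertex to exactly one vertex on $\partial D$. Push fingers along it.
3. The remains of the interior edges are proper arcs in regions. Drill them out by (B3).
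4. The remains of the interior triangles are proper discs, each meeting $D$ in at most one arc. Cut along them.

In steps 3 and 4 we enrich and drag where needed. One standard ball remains for each tetrahedron. The *state sum* is the sum, over the dual bases of step 4, of the product of their ball values.

By Lemma 6 it equals $Z(M)(\Gamma)$. So it is independent of the triangulation and of all other choices. This completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

**Finite dimension.** Fix a small disc on each circle of $\gamma$ and in each closed component missing $\gamma$. Every net is equivalent to a sum of nets which cross each of these discs in a single arc labelled by a fixed projective generator. So $\operatorname{Sk}(S;\beta)$ is a quotient of the skein module of an open surface.

**Open targets.** If $S_1$ is open, define $M_*$ by $\langle M_*\Gamma,y\rangle=Z(M)(\Gamma\cup y)$. Then (2) reads
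$$Z(M\cup_{S_1}N)(\Gamma\cup\Gamma')=Z(N)(M_*\Gamma\cup\Gamma').\tag{8}$$

**General targets.** A *tether* for $\Gamma$ is a proper arc from $S_0$ to $S_1$ of one of two kinds:

* a framed arc in a region, starting on a projective strand;
* a generic arc in a wall, starting on an edge of $\gamma$.

Let $T$ be a set of disjoint tethers. Push fingers along them until they reach $S_1$. Their tips are discs in $S_1$, each carrying one labelled arc. Let $M_T$ be the remaining manifold, $S_1^T$ the complement of the tips, and $\Gamma_T$ the net on the rest of $\partial M_T$.

Call $T$ *sufficient* if $S_1^T$ is open. Since $M$ is directed, every rich net has a sufficient set. Define
$$M_*\Gamma=(M_T)_*(\Gamma_T)\cup\text{tips}.\tag{9}$$

*Adding a tether $\tau$ to a sufficient set does not change (9).* Put $x=(M_{T\cup\tau})_*(\Gamma_{T\cup\tau})$, and let $y$ be a net on $\bar S_1^T$. By (8),
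$$\langle x\cup\mathrm{tip}_\tau,y\rangle=Z\big(M_{T\cup\tau}\cup(S_1^T\times I)\big)(\Gamma_{T\cup\tau}\cup\mathrm{tip}_\tau\cup y).$$
The glued manifold is $M_T$ with a finger pushed part of the way along $\tau$. By Lemma 6(c) the right side equals $Z(M_T)(\Gamma_T\cup y)$. Since the pairing is perfect, $x\cup\mathrm{tip}_\tau=(M_T)_*(\Gamma_T)$.

*Any two sufficient sets $T,T'$ are connected by adding and deleting tethers.* After passing to perturbed parallel copies, their tethers in regions are disjoint and their tethers in walls are transverse. If $T$ and $T'$ are disjoint, pass through $T\cup T'$.

Otherwise follow a tether of $T'$ from $S_0$ to its first intersection with $T$, say with $\tau$. Continue along $\tau$ to $S_1$ and push the resulting arc off. This tether is disjoint from $T$, ends next to $\tau$, and meets $T'$ fewer times than $\tau$ does. Add it, delete $\tau$, and repeat.

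So (9) is independent of $T$. For a relation as in Lemma 3, choose tethers starting outside $U$. This shows that $M_*$ is defined on the skein module. Compatibility with diffeomorphisms and disjoint unions is immediate, and vertical tethers show that $(S\times I)_*=\mathrm{id}$.

**Composition.** Put $L=M\cup_{S_1}N$, which is directed. Take $\Gamma$ and $\Gamma'$ rich. Choose a sufficient set $T_2$ of arcs in regions and walls of $N$, such that those starting on $X$ are tethers for $\Gamma'$.

Prolong the arcs starting on $S_1$ backwards by disjoint tethers for $\Gamma$. This is possible in a wall: start all of them on one edge of $\gamma$, and note that after cutting along some of them every piece still meets that edge. The prolonged arcs and the arcs starting on $X$ form a sufficient set $T$ for $L$. Add further tethers $T'$ in $M$, so that the set $T_1$ of all tethers in $M$ is sufficient.

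Compute $M_*\Gamma$ with $T_1$. The arcs $T_2$ are tethers for the resulting nets, so we can compute $N_*$ with them. By (8), the right side of (3) is computed by the manifold $M_{T_1}\cup N_{T_2}$. This is $L_T$ with fingers pushed along $T'$. Lemma 6(c) removes these fingers and gives (3). ∎

**Remark 7 (junctions).** The surface $X$ in (3) lets walls meet along a graph $J$ with a parametrised neighbourhood. Remove this neighbourhood and let $X$ be its frontier, a union of annuli and holed spheres. Label each edge of $J$ by a boundary condition and an idempotent in the skein algebra of its annulus. Label each vertex by a vector in the skein module of its holed sphere.

These labels glue to a vector $\Gamma_J$ on $X$. By (3), the maps $\Gamma\mapsto(M\setminus J)_*(\Gamma\cup\Gamma_J)$ are functorial on the images of the idempotents. I do not compare this extension with [CM].

**Remark 8 (non-compactness is necessary).** Take $\mathcal C=\mathcal D=\mathrm{Vect}$ and modules over $A=k[z]/(z^2)$, with $\theta_A(z)=1$. Consider the sphere with this label on its equator. Its skein module is spanned by the circles $[a]$ with one vertex $a\in A$, and $[z]\neq0$.

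The cylinder pairs $[z]$ with $[a]$ to $\sum\theta(ze_iae^i)$. This is the trace of multiplication by $za$, which is zero. A TQFT on all bordisms would have a perfect cylinder pairing. So no such extension exists, even with trivial bulk labels.

## 8. Closed walls

### 8.1 Base points

**Proposition 9.** *Label the equator of a sphere by an exact indecomposable bimodule category with trace. Then its skein module is one-dimensional.*

*Proof.* Evaluate a net in the complement of a small disc centred on an edge of the equator. This shows that it is equivalent to a circle $[f]$ with one vertex $f\in\operatorname{End}(m)$.

Let $\lambda$ be a linear form on the skein module, and write $\lambda[f]=\theta_m(z_mf)$. Since $[fg]=[gf]$, the family $z$ is natural. Sliding strands over the poles gives $[f]=[\operatorname{ptr}f]$, so $z_{c\triangleright m\triangleleft d}=c\triangleright z_m\triangleleft d$.

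Thus $z$ is a bimodule endomorphism of the identity functor. It is a scalar by [EGNO, Lemma 7.12.7]. Finally, the ball value is a non-zero linear form. ∎

Suppose each closed wall has a base point in an area with such a label. Remove a small ball around each base point, and insert the unique vector of ball value 1. Theorem A then gives an invariant of manifolds with based closed walls, including closed manifolds. It depends on the base points only through the areas containing them. For one closed wall labelled $(\mathcal C,t)$ it is the closed-manifold invariant of [CGPV].

### 8.2 Proof of Theorem C

Now all objects are projective, so strands labelled $\mathbf 1$ can be inserted freely. Also $\dim\mathcal C\ne0$. For admissible $M$ we have two more rules.

**(S1)** *Removing a ball from a region, with the empty net on the new sphere, multiplies $Z$ by $\dim\mathcal C$.*

Drill an arc in that region from the new sphere to $\partial M$. By (B3) we obtain $M$ with an extra contractible loop labelled $\sum\dim(i)\,i$. This loop has value $\dim\mathcal C$.

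**(S2)** *Let $a$ be a proper arc crossing $D$ once, in an area. Drilling out $a$ and labelling the new circle of $\gamma$ by $\sum_{m\text{ simple}}\dim(m)\,m$ does not change $Z$.*

Join $a\cap D$ to $\partial D$ by a generic path in $D$. A neighbourhood of $a$ and this path is a standard ball $W\times I$, with $a$ vertical. Its frontier is a pair of pants meeting $D$ in one arc, so it is open. By (2) it suffices to treat this ball.

By (7) we must compare $\varphi$ of the disc $W$ with $\varphi$ of the annulus $W\setminus a$. Cut the annulus along an arc from an outer edge $n$ to the hole, crossing a functor $H$. Semisimplicity and (1) give
$$\sum_m\dim(m)\sum_i(x^i)^\sharp\,(x_i)^\flat=\mathrm{id}_{H^*n}.$$
What remains is the value of the disc $W$. This proves (S2).

We use two kinds of *puncture*.

* In a region, remove a ball and insert the empty net times $(\dim\mathcal C)^{-1}$.
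* In an area, remove a ball and insert $(\dim\mathcal C\dim\mathcal D)^{-1}\sum_m\dim(m)[\mathrm{id}_m]$.

The second kind amounts to puncturing the two adjacent regions and drilling an arc between the punctures. So by (S1) and (S2), neither kind changes $Z$.

For arbitrary $M$, define $Z(M)$ by puncturing until $M$ is admissible. Two choices are compared through their union. Rules (S1), (S2) and Lemma 6 persist, since the punctures can be placed away from the operation.

Define $M_*$ in the same way: puncture until $M$ is directed, and count the new spheres as part of $S_0$. Further punctures do not change (9), because we can keep the old tethers. Hence Theorem B holds for all bordisms.

Now take a generic transversal triangulation and the dual net $\Gamma_{l,b}$. Remove its interior vertices by (S1). Drill out its interior edges by (B3) and (S2). Cut along its interior triangles by Lemma 6. We are left with the tetrahedra, each carrying its dual net, so
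$$Z(M)(\Gamma_{l,b})=\prod_{v\text{ interior}}(\dim\mathcal C_v)^{-1}\sum_{\text{labels}}\ \prod_{e\text{ interior}}\dim l(e)\prod_{\text{tetrahedra}}6j.$$
The sum runs over simple objects on the interior edges and dual bases on the interior triangles.

The triangle spaces of [Me] differ from ours by adjunctions and crossings. These preserve dual bases, by (1) and cyclicity of the trace. The right side is therefore the definition of $\mathcal Z'(M,l,b)$ in [Me, §4.4]. ∎

## 9. Proof of Theorem D

**The boundary net.** Let $P$ be the free $\Lambda$-module on an even generator $p_0$ and an odd generator $p_1$. Let $u:P\to x_*P$ be the module map with $u(p_0)=p_0$ and $u(p_1)=-p_1$.

A net near a curve $\gamma$ labelled $\mathcal M_x$ becomes an ordinary net when we apply $x_*$ on the side that acts from the left. Let $\Gamma_x$ be a strand $P$ along $\{*\}\times S^1$, where $*\in\partial S$, passing through $\gamma$ with the coupon $u$. To give $\gamma$ a projective label, drag the strand once around $\gamma$ and back, and fuse. Then $\gamma$ has the label $P\otimes P^*$ and one vertex.

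**Reduction to a trace.** After applying $x_*$ to one face, $\varphi_S$ and $Z_0(S\times I)$ are computed by the same cuts. So
$$Z(S\times I)(b\cup\Gamma_x\cup y)=\langle Tb,y\rangle,\qquad Tb=u\cup x_*b,$$
where $T$ is an operator on $\operatorname{Sk}(S;P)$. Cutting $M_f$ along a second fibre and using (2) gives
$$Z(M_f)(\Gamma_x)=\operatorname{tr}\big(f^{\pm1}T\mid\operatorname{Sk}(S;P)\big).\tag{10}$$
The sign depends on the convention for the mapping torus and will not matter.

**The skein module.** The category $\mathcal C$ consists of the representations of the supergroup $\mathbb G=V\rtimes\mathbb Z/2$ on which $\mathbb Z/2$ acts by parity. Let $\pi=\pi_1(S,*)$, a free group of rank $2g$. Let $\mathcal O$ be the function algebra of $\operatorname{Hom}(\pi,\mathbb G)\cong\mathbb G^{2g}$.

Evaluating a net on flat $\mathbb G$-connections respects local relations. It gives a map
$$\operatorname{Sk}(S;P)\to\operatorname{Hom}_{\mathcal C}(P,\mathcal O),$$
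which is equivariant for diffeomorphisms. By (4) and exactness of $\operatorname{Hom}(P,-)$, the source is
$$\operatorname{Hom}_{\mathcal C}\big(P,(G^*\otimes_{\operatorname{End}G}G)^{\otimes2g}\big).$$
The map is induced by the matrix-coefficient map $G^*\otimes_{\operatorname{End}G}G\to\mathcal O(\mathbb G)$, which is an isomorphism by Tannaka reconstruction. Evaluating on $p_0$ and $p_1$ therefore identifies $\operatorname{Sk}(S;P)$ with $\mathcal O_{\mathrm{even}}\oplus\mathcal O_{\mathrm{odd}}$.

**The trace.** Under this identification $T$ is pullback by $x$, times $-1$ on the odd part. So (10) is the supertrace of the automorphism of $\mathcal O$ induced by $f^{\pm1}$ and $x$.

The components of $\operatorname{Hom}(\pi,\mathbb G)$ are indexed by $H^1(S;\mathbb Z/2)$. Since $\Delta_f(1)$ is odd, $f$ fixes only the trivial component. The functions on that component form the exterior algebra of $H_1(S)\otimes V^*$. The supertrace is therefore $\det(1-f_*^{\pm1}\otimes x)$.

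As $f_*$ is symplectic, it has the same characteristic polynomial as its inverse. This gives $\Delta_f(s_1)\Delta_f(s_2)$. For a fibred knot, $\Delta_f$ is the Alexander polynomial and $\Delta_f(1)=\pm1$. ∎

**No semisimple labels give these invariants.** Let $S$ be a one-holed torus with standard Dehn twists $t_a,t_b$, and put $f_n=t_a^nt_b$. For odd $n$ and $x=\operatorname{diag}(s,1)$, Theorem D gives
$$Z(M_{f_n})(\Gamma_x)=n\,\big(1+(n-2)s+s^2\big),$$
which takes infinitely many values.

Now fix any labels as in [Me] and any boundary net. By (2), the invariant of $M_{f_n}$ is $\operatorname{tr}(t_a^{\pm n}B)$ for a fixed operator $B$. The Dehn twist acts through the twist of the Drinfeld centre [Ki], which has finite order by Vafa's theorem [EGNO, §8.18]. So every semisimple invariant is periodic in $n$.
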